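# State Evolution for Spatially Coupled AMP with Matrix-Valued Iterates: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the state evolution theorem of Liu, Pascual Cobo and Venkataramanan for spatially coupled approximate message passing (AMP) with matrix-valued iterates. The original proof reduces the theorem to a general AMP result, whereas ours works directly with the coupled matrix. We expand the iterates in Gram–Schmidt bases and apply one law of large numbers. State evolution then follows from a deterministic two-step induction, with no covariances between iterations and no non-degeneracy condition. Gaussian concentration extends the result to test functions of higher order.

## 1 Introduction

We consider the linear model
$$Y=AX+\mathcal E\in\mathbb R^{\tilde n\times k},\tag{1}$$
where $X\in\mathbb R^{L\times k}$ is a signal, $\mathcal E$ is noise and $A$ is a spatially coupled Gaussian matrix. Liu, Pascual Cobo and Venkataramanan [1] use (1) for multiple access with random user activity: row $\ell$ of $X$ holds the payload of user $\ell$, and column $\ell$ of $A$ is that user's signature.

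Their state evolution theorem [1, Theorem 3] gives the limiting distribution of the AMP iterates, and the guarantees for their efficient coding scheme follow from it. This is the theorem we reprove. The other result with a long proof in [1], the finite-length bound [1, Theorem 1], is false as printed (see Appendix A).

### 1.1 Main Contributions

The proof in [1] embeds the decoder in a wider recursion driven by an i.i.d. matrix. That recursion is embedded in a symmetric one, to which the theorem of Javanmard and Montanari [4] is applied. We replace the whole chain, including the cited theorem, and use no result about AMP.

i) In Section 3.2 we prove state evolution for test functions of quadratic growth. The Gram–Schmidt coefficients of the iterates are random, and we never compute them or show that they converge. They are bounded, and every subsequential limit gives the same Gaussian law and the same Onsager term.

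ii) In Section 3.3 we treat growth of any order $m\ge2$, assuming only $m$ moments of the signal and noise, as in [1].

### 1.2 Related Work

**Conditioning.** The classical proofs [2, 3, 4, 5] condition on past iterates and identify the Onsager term by Stein's identity. We use both ideas. Those proofs also invert the Gram matrices of past iterates, so they must keep these matrices away from singularity or perturb the denoisers [6], [7, App. B.1]. Our argument has no such step.

**Gram–Schmidt representations.** The device in Lemma 1 is known. It underlies Lu's simulation method [8] and the decomposition of Li and Wei [9], and Reeves [10, Sec. 3.1] gives a symmetric analogue of our identity (9). The last two works are the closest to ours.

Li and Wei expand the actual iterates for an i.i.d. design with $k=1$, and then need detailed estimates of the residuals. Reeves's proof, the simplest earlier one we know, builds a comparison process from the covariance of all iterations. It takes that covariance to be positive definite, and controls the coupling through its Cholesky factor and a stability bound. Both obtain finite-sample rates, which we do not. Our observation is that, for the limit theorem, the compactness argument of Lemma 2 replaces these estimates.

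**Entrywise bounds.** Leave-one-out methods control individual rows for general variance profiles [11]. We need only uniform integrability, which follows from concentration and symmetry.

**Notation.** We write $\|\cdot\|$ for the Euclidean or Frobenius norm, and $K$ for constants independent of the dimension. For sequences of matrices with $d\to\infty$ rows and a fixed number of columns, $P\approx P'$ means $\|P-P'\|=o(\sqrt d)$. We write $P\Rightarrow\bar P$ if the empirical law of the rows of $P$ converges in 2-Wasserstein distance to the law of $\bar P$.

## 2 Spatially Coupled AMP

### 2.1 AMP Decoding and State Evolution

**Spatially coupled design.** Let $W$ be a nonnegative $\mathsf R\times\mathsf C$ matrix whose columns sum to one. Put $N=\tilde n/\mathsf R$, $N'=L/\mathsf C$ and $w_{rc}=\sqrt{W_{rc}}$. The matrix $A$ has $N\times N'$ blocks
$$A_{rc}=w_{rc}M_{rc}/\sqrt N,$$
where all entries of the $M_{rc}$ are independent standard Gaussians. Subscripts $r,c$ select blocks of rows, with index sets $\mathcal I_r,\mathcal L_c$. Subscripts $i,\ell$ select single rows. We write $\kappa=\lim N'/N$, which is $k\mu_{\rm in}$ in [1].

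**The decoder.** Let $\eta_{t,c}:\mathbb R^k\to\mathbb R^k$ be Lipschitz denoisers, applied row by row. In terms of the error $D^t=X-X^t$, and with $Z^{-1}=0$, the decoder of [1] is
$$Z^t_r=\mathcal E_r+\sum_cA_{rc}D^t_c+\kappa\sum_cW_{rc}\,Z^{t-1}_rQ^{t-1}_{rc}(J^{t-1}_c)^\top,\tag{2}$$
$$S^t_c=X^t_c+\sum_rA_{rc}^\top Z^t_rQ^t_{rc},\qquad X^{t+1}_c=\eta_{t,c}(S^t_c).\tag{3}$$
Here $J^t_c=\frac1{N'}\sum_{\ell\in\mathcal L_c}\eta'_{t,c}(S^t_\ell)$, and the last term of (2) is the Onsager term. A Lipschitz map has a Jacobian only almost everywhere, so $J_c^t$ needs a convention. We use the standard one [5, Sec. 2.1, (A5)]: $\eta'_{t,c}$ is a bounded Borel version that is continuous almost everywhere.

**State evolution.** Given $\Psi^0_c$ and $\sigma>0$, define
$$\Phi^t_r=\sigma^2I+\kappa\sum_cW_{rc}\Psi^t_c,\qquad T^t_c=\Big[\sum_rW_{rc}(\Phi^t_r)^{-1}\Big]^{-1},\qquad Q^t_{rc}=(\Phi^t_r)^{-1}T^t_c,$$
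$$\Psi^{t+1}_c=\mathbb E\Big[\big(\bar X-\eta_{t,c}(\bar X+G^t_c)\big)\big(\bar X-\eta_{t,c}(\bar X+G^t_c)\big)^\top\Big],$$
where $G^t_c\sim\mathcal N(0,T^t_c)$ is independent of the limiting signal $\bar X$. Each $T_c^t$ is positive definite, and
$$\sum_rW_{rc}Q^t_{rc}=I,\qquad \sum_rW_{rc}(Q^t_{rc})^\top\Phi^t_rQ^t_{rc}=T^t_c.\tag{4}$$

### 2.2 Asymptotic Analysis of AMP

We consider a sequence of problems indexed by $N$, under the following assumptions.

**(A0)** Almost surely, $(D^0_c)^\top D^0_c/N'\to\Psi^0_c$ for each $c$.

**(A1)** $N'/N\to\kappa\in(0,\infty)$, with $k$ and $W$ fixed.

**(A2)** The *data* $(X,X^0,\mathcal E)$ are independent of $A$.

**(A3)** For some $m\in[2,\infty)$, the empirical laws of the rows of each $X_c$ and each $\mathcal E_r$ converge almost surely in $m$-Wasserstein distance to the laws of $\bar X$ and $\bar{\mathcal E}$. These have finite $m$th moments, and $\mathbb E[\bar{\mathcal E}\bar{\mathcal E}^\top]=\sigma^2I$.

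The decoder in [1] starts from $X^0=0$. We also allow any other initializer satisfying these assumptions, provided that, when $m>2$, the empirical laws of $\|X^0_\ell\|^m$ are almost surely uniformly integrable.

**Theorem 1 (State evolution).** *Assume (A0)–(A3). Let $f$ be continuous, with $|f(x,y)|\le K(1+\|x\|^m+\|y\|^m)$. For all $t\ge0$ and all $r,c$, almost surely,*
$$\frac1{N'}\sum_{\ell\in\mathcal L_c}f(S^t_\ell,X_\ell)\to\mathbb Ef(\bar X+G^t_c,\bar X),\tag{5}$$
$$\frac1N\sum_{i\in\mathcal I_r}f(Z^t_i,\mathcal E_i)\to\mathbb Ef(\bar{\mathcal E}+H^t_r,\bar{\mathcal E}),\tag{6}$$
*where $H^t_r\sim\mathcal N(0,\Phi^t_r-\sigma^2I)$ is independent of $\bar{\mathcal E}$.*

*Proof.* See Section 3. ∎

**Remarks.**

1. Pseudo-Lipschitz functions $\xi,\zeta$ of order $m$ satisfy the growth condition. Taking $f(s,x)=\xi(\eta_{t,c}(s),x)$ in (5) and $f=\zeta$ in (6) gives the two conclusions of [1, Theorem 3].

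2. We read that statement as its proof does. Convergence in (A3) holds block by block, as in assumption (B2) there, and $\sigma^2I$ is the second moment of the noise. The variable $\tilde G^t_r$ of [1] is $\bar{\mathcal E}+H^t_r$, whose law is $\mathcal N(0,\Phi^t_r)$ for Gaussian noise.

3. The continuity convention on $\eta'$, which [1] does not spell out, is used only to show that
$$J^t_c\to\bar J^t_c:=\mathbb E\,\eta'_{t,c}(\bar X+G^t_c).\tag{7}$$
We do not claim (7) without it. If the decoder uses $\bar J^t_c$ in place of $J^t_c$, the convention is unnecessary.

## 3 Proof of Theorem 1

### 3.1 Preliminaries

Besides basic probability, we use three textbook facts [12, 13, 14].

- *Wasserstein convergence.* Convergence in $m$-Wasserstein distance is equivalent to weak convergence together with convergence of the $m$th moment of the norm. The latter can be replaced by uniform integrability of the $m$th power of the norm. Thus $\Rightarrow$ is preserved by Lipschitz row maps and by $\approx$, and it implies convergence of second-moment matrices.
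- *Stein's identity.* If $g$ is standard Gaussian, $\eta$ is Lipschitz and $\beta$ has full column rank, then $\mathbb E[g\,\eta(x+\beta^\top g)^\top]=\beta\,\mathbb E[\eta'(x+\beta^\top g)]^\top$.
- *Gaussian concentration.* A $K$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $s$ with probability at most $2e^{-s^2/(2K^2)}$. Also, $\mathbb E\|M_{rc}\|_{\rm op}\le\sqrt N+\sqrt{N'}$.

**Orthonormal bases.** Fix a last iteration $\tau$, let $p=k(\tau+1)$, and take $N,N'\ge p$. We build orthonormal lists $U_c$ and $V_r$ as follows. For $t=0,\dots,\tau$ in turn:

1. Append $k$ vectors to each $U_c$, so that its span contains the columns of $D^t_c$.
2. Append $k$ vectors to each $V_r$, so that its span contains the columns of $Z^t_r$.

We use Gram–Schmidt. A column already in the span is replaced by the first coordinate vector outside it. The result is $U_c\in\mathbb R^{N'\times p}$ and $V_r\in\mathbb R^{N\times p}$.

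For each block $(r,c)$, take an independent $p\times p$ standard Gaussian matrix $\Omega_{rc}$. Dropping the block indices, write $u_j,v_i$ for the basis vectors and $\prec$ for "was appended before". When $u_j$ or $v_i$ is appended, define respectively
$$\gamma_j=Mu_j+\sum_{i:\,v_i\prec u_j}(\Omega_{ij}-v_i^\top Mu_j)\,v_i,\qquad \xi_i=M^\top v_i+\sum_{j:\,u_j\prec v_i}(\Omega_{ij}-v_i^\top Mu_j)\,u_j.\tag{8}$$
Thus the components of $Mu_j$ or $M^\top v_i$ that were already seen are overwritten by fresh Gaussians. Put $\Gamma=[\gamma_1,\dots,\gamma_p]$ and $\Xi=[\xi_1,\dots,\xi_p]$.

**Lemma 1 (Gaussian representation; cf. [8, 9, 10]).** *Given the data, the entries of all the $\Gamma_{rc}$ and $\Xi_{rc}$ are independent standard Gaussians. In each block,*
$$MU=\Gamma+V(\Xi^\top U-\Omega),\qquad M^\top V=\Xi+U(\Gamma^\top V-\Omega^\top).\tag{9}$$

*Proof.* By (8), $\xi_i^\top u_j$ equals $v_i^\top Mu_j$ if $v_i\prec u_j$, and equals $\Omega_{ij}$ otherwise. Hence
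$$Mu_j-\gamma_j=\sum_i(\xi_i^\top u_j-\Omega_{ij})\,v_i.$$
This is the first identity, and the second is symmetric.

Only terms with $v_i\prec u_j$ contribute to this sum, and for them $\Omega_{ij}=v_i^\top\gamma_j$. So $Mu_j$ can be computed as soon as $\gamma_j$ is known, and likewise $M^\top v_i$ as soon as $\xi_i$ is known. By (2)–(3) and induction, each new basis vector is a measurable function of the data and the earlier $\gamma$'s and $\xi$'s.

Collect the entries of all the $M_{rc}$ and $\Omega_{rc}$ in one standard Gaussian vector $g$. With the basis vectors held fixed, each vector in (8) is the image of $g$ under a matrix with orthonormal rows. Rows belonging to different vectors are orthogonal, because:

- $\gamma_j$ involves $M$ only through $x^\top Mu_j$, with $x$ orthogonal to the earlier $v$'s;
- $\xi_i$ involves $M$ only through $v_i^\top My$, with $y$ orthogonal to the earlier $u$'s;
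- each entry of $\Omega$ is used once.

Now reveal the vectors (8) in order. Suppose that, given those revealed so far, the component of $g$ orthogonal to the rows already used is standard Gaussian on that subspace. This holds at the start. The next rows are determined by the past and lie in this subspace. So the next vector is conditionally standard Gaussian and independent of the remaining component, which continues the induction. ∎

The next lemma is deterministic. In particular, $\beta$ may depend on $P$ and $\Xi$ in any way.

**Lemma 2 (Compactness).** *Let $P,\Xi,S$ be sequences of matrices with $d\to\infty$ rows, and let $\beta$ be a sequence of matrices of fixed size. Suppose that*
$$[P,\Xi]\Rightarrow(\bar P,g),\qquad S\approx P+\Xi\beta,\qquad\beta^\top\beta\to\Sigma,$$
*where $g$ is standard Gaussian and independent of $\bar P$. Let $G\sim\mathcal N(0,\Sigma)$ be independent of $\bar P$. Then:*

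*(a) $[S,P]\Rightarrow(\bar P+G,\bar P)$ and $\Xi^\top S/d-\beta\to0$.*

*(b) If $\Sigma$ is positive definite and $\eta$ is Lipschitz, then*
$$\Xi^\top(P-\eta(S))/d+\beta\,\mathbb E[\eta'(\bar P+G)]^\top\to0.$$

*Proof.* Since $\beta$ is bounded, every subsequence has a further subsequence along which $\beta\to\beta_*$, with $\beta_*^\top\beta_*=\Sigma$. It suffices to prove the claims along such a subsequence. There $S\approx P+\Xi\beta_*$, so
$$[S,P,\Xi]\Rightarrow(\bar P+\beta_*^\top g,\ \bar P,\ g).$$
This gives (a). It also shows that $\Xi^\top(P-\eta(S))/d\to-\mathbb E[g\,\eta(\bar P+\beta_*^\top g)^\top]$, and (b) follows from Stein's identity. ∎

### 3.2 A Special Case: Quadratic Growth

We first prove the theorem for $m=2$.

**One law of large numbers.** Put $\Xi_c=[\Xi_{1c},\dots,\Xi_{\mathsf Rc}]$ and $\Gamma_r=[\Gamma_{r1},\dots,\Gamma_{r\mathsf C}]$. Almost surely, for all $r,c$,
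$$[X_c,\Xi_c]\Rightarrow(\bar X,g),\qquad[\mathcal E_r,\Gamma_r]\Rightarrow(\bar{\mathcal E},g'),\qquad\|\Omega_{rc}\|=o(\sqrt N),\tag{10}$$
where $g,g'$ are standard Gaussian vectors independent of $\bar X,\bar{\mathcal E}$.

To see this, let $h$ be bounded and Lipschitz. By Lemma 1 and Hoeffding's inequality, the average of $h$ over the rows of $[X_c,\Xi_c]$ is within any fixed $\delta>0$ of $\frac1{N'}\sum_{\ell\in\mathcal L_c}\mathbb E_gh(X_\ell,g)$, except with exponentially small probability. The latter average converges by (A3). Borel–Cantelli, applied to a countable convergence-determining family of $h$, gives weak convergence. The same argument applies to $[\mathcal E_r,\Gamma_r]$. Second moments and $\Omega_{rc}$ are controlled by (A3) and Gaussian concentration.

Fix an outcome on which (10) and (A0) hold. The rest of this subsection is deterministic.

**Coefficients.** Write $D^t_c=\sqrt N\,U_ca^t_c$ and $Z^t_r=\sqrt N\,V_rb^t_r$. Let $\alpha^t_r$ be the vertical stack over $c$ of the matrices $w_{rc}a^t_c$. Let $\beta^t_c$ be the stack over $r$ of $w_{rc}b^t_rQ^t_{rc}$. By orthonormality,
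$$(\alpha^t_r)^\top\alpha^t_r=\sum_cW_{rc}\frac{(D^t_c)^\top D^t_c}N,\qquad(\beta^t_c)^\top\beta^t_c=\sum_rW_{rc}(Q^t_{rc})^\top\frac{(Z^t_r)^\top Z^t_r}NQ^t_{rc}.\tag{11}$$
Multiply the two identities (9) on the right by $w_{rc}a^t_c$ and $w_{rc}b^t_r$. When $a^t_c$, respectively $b^t_r$, is bounded, the $\Omega$ term is negligible and we get
$$A_{rc}D^t_c\approx w_{rc}\Gamma_{rc}a^t_c+\frac{w_{rc}}{\sqrt N}V_r\,\Xi_{rc}^\top D^t_c,\tag{12}$$
$$A_{rc}^\top Z^t_r\approx w_{rc}\Xi_{rc}b^t_r+\frac{w_{rc}}{\sqrt N}U_c\,\Gamma_{rc}^\top Z^t_r.\tag{13}$$

**The induction.** We show that for $t\le\tau$ and all $r,c$,
$$(D^t_c)^\top D^t_c/N'\to\Psi^t_c,\qquad Z^t_r\approx\mathcal E_r+\Gamma_r\alpha^t_r.\tag{14}$$
For $t=0$, the first claim is (A0). The second holds with equality: the columns of $D^0_c$ lie in the span of $u_1,\dots,u_k$, and $Mu_j=\gamma_j$ for these vectors. Now assume (14) at time $t$.

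*Step 1: from $Z^t$ to $S^t$.* By (11) and (14), $(\alpha^t_r)^\top\alpha^t_r\to\Phi^t_r-\sigma^2I$. Lemma 2(a) then gives (6). In particular $(Z^t_r)^\top Z^t_r/N\to\Phi^t_r$, so $b^t_r$ is bounded.

Lemma 2(a) also gives $\Gamma_{rc}^\top Z^t_r/N-w_{rc}a^t_c\to0$. Thus (13) becomes
$$A_{rc}^\top Z^t_r\approx w_{rc}\Xi_{rc}b^t_r+W_{rc}D^t_c.$$
Substituting into (3) and using the first identity in (4),
$$S^t_c\approx X^t_c+D^t_c+\Xi_c\beta^t_c=X_c+\Xi_c\beta^t_c.$$

*Step 2: from $S^t$ to $Z^{t+1}$.* By (11) and the second identity in (4), $(\beta^t_c)^\top\beta^t_c\to T^t_c$. Lemma 2(a) then gives (5). The limit $\bar X+G^t_c$ has a density, so (7) follows from the portmanteau theorem.

Suppose $t<\tau$. Since $D^{t+1}_c=X_c-\eta_{t,c}(S^t_c)$, (5) gives the first claim of (14) at time $t+1$. In particular $a^{t+1}_c$ is bounded. Lemma 2(b) gives
$$\Xi_{rc}^\top D^{t+1}_c/N'+w_{rc}b^t_rQ^t_{rc}(\bar J^t_c)^\top\to0.$$
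Since $\sqrt N\,V_rb^t_r=Z^t_r$, (12) becomes
$$A_{rc}D^{t+1}_c\approx w_{rc}\Gamma_{rc}a^{t+1}_c-\kappa W_{rc}Z^t_rQ^t_{rc}(\bar J^t_c)^\top.$$
Sum over $c$ and substitute into (2). By (7), the negative terms cancel the Onsager term up to an error of norm $o(\sqrt N)$. This leaves $Z^{t+1}_r\approx\mathcal E_r+\Gamma_r\alpha^{t+1}_r$, which completes the induction.

As $\tau$ was arbitrary, Theorem 1 holds for $m=2$. ∎

### 3.3 The General Case

Section 3.2 gives weak convergence for every $m\ge2$. It remains to prove uniform integrability.

**Lemma 3 (Row bounds).** *Fix $t$ and $q\ge2$. Almost surely, for all large $N$, we can write $S^t=B+\Delta$ with*
$$\|B_\ell\|\le K(1+\|X_\ell\|+\|X^0_\ell\|)\ \text{ for all }\ell,\qquad\sum_\ell\|\Delta_\ell\|^q\le KN.$$
*The same holds for $Z^t$, with row bound $K(1+\|\mathcal E_i\|)$.*

*Proof.* There is a constant $K_0$ such that, almost surely for large $N$, the data $x=(X,X^0,\mathcal E)$ satisfy $\|x\|\le K_0\sqrt N$, and $\|A\|_{\rm op}\le K_0$. Condition on any data obeying the first bound. All estimates below are uniform over such data.

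Modify (2)–(3) in two ways. Replace $A$ by $A/\max(1,\|A\|_{\rm op}/K_0)$, which is a 2-Lipschitz function of $A$ in operator norm. Replace the matrices $J^s_c$, $s<t$, by a free parameter $\theta$, ranging over a fixed ball that contains all their possible values.

Let $F(A,\theta,x)$ be the resulting $S^t$. It equals the true $S^t$ when $\|A\|_{\rm op}\le K_0$ and $\theta$ takes its true value. Induction over the steps of (2)–(3) gives $\|F\|\le K\sqrt N$ and
$$\|F(A,\theta,x)-F(\tilde A,\tilde\theta,\tilde x)\|\le K\big(\sqrt N\|A-\tilde A\|_{\rm op}+\sqrt N\|\theta-\tilde\theta\|+\|x-\tilde x\|\big).\tag{15}$$
For fixed $\theta$, put $B(\theta,x)=\mathbb E_AF(A,\theta,x)$.

*The mean.* Take $\ell,\ell'\in\mathcal L_c$. The law of $A$ is invariant under swapping columns $\ell$ and $\ell'$. So swapping these rows in both $X$ and $X^0$ swaps the same rows of $B$. By (15),
$$\|B_\ell-B_{\ell'}\|\le K(\|X_\ell-X_{\ell'}\|+\|X^0_\ell-X^0_{\ell'}\|).$$
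Average over $\ell'\in\mathcal L_c$ and use $\|B\|+\|x\|\le K\sqrt N$. This gives the claimed bound on $\|B_\ell\|$, uniformly in $\theta$.

*The fluctuation.* By (15), $F$ is a $K$-Lipschitz function of the entries of the $M_{rc}$. Gaussian concentration bounds the $q$th moment of each entry of $F-B$ by a constant. Hence the entrywise norm $\|F-B\|_q$ has mean at most $K_1N^{1/q}$ for some constant $K_1$. This norm is itself $K$-Lipschitz because $q\ge2$, so
$$\mathbb P\big(\|F-B\|_q>(K_1+1)N^{1/q}\big)\le2\exp\big(-N^{2/q}/(2K^2)\big).$$
The ball has an $N^{-1/2}$-net of size polynomial in $N$. By a union bound and Borel–Cantelli, $\|F-B\|_q\le(K_1+1)N^{1/q}$ eventually holds at every point of the net. Take $B$ at the net point nearest to the true $\theta$. By (15), this rounding changes $F$ by at most $K$ in norm, which gives the bound on $\Delta$.

For $Z^t$ the proof is the same, swapping rows of $A$ and $\mathcal E$ within $\mathcal I_r$. ∎

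Apply Lemma 3 with $q=2m$. Under the empirical laws, $\|B_\ell\|^m$ is uniformly integrable by the assumptions on the data. So is $\|\Delta_\ell\|^m$, since its second moment is bounded. Thus $\|S^t_\ell\|^m$ is uniformly integrable, and likewise $\|Z^t_i\|^m$. Together with (A3) and weak convergence, this proves (5) and (6) for every $m\ge2$. ∎

## 4 Conclusion and Future Work

State evolution for the decoder of [1] follows from one law of large numbers, applied to Gaussian vectors read off from the design matrix. Spatial coupling enters through the weights $w_{rc}$ and the two identities (4). The compactness step gives no rate of convergence. It would be interesting to find an equally short quantitative version that still needs no non-degeneracy condition.

## Appendix A: The Finite-Length Bound in [1]

We show that [1, Theorem 1] fails as printed. This appendix uses the notation of [1, Sec. 2] and is independent of the proof above.

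Take $L=1$, $K_{\rm a}$ uniform on $\{0,1\}$, $\kappa_l=0$, $\kappa_u=1$ and $r_l=r_u=1$. The prescribed decoder then returns the nearest of $0,c_1,\dots,c_M$, where $M=2^k$. Choose the energies $nP=M$ and $nP'=M-1$.

**The claimed bound.** We read $0/0$ as $0$, in line with the definitions of the error probabilities. The only contributing terms have $(t,\hat t)=(1,0)$, $(0,1)$ or $(1,1)$. Each has weight $1/2$ and occurs for two values of $\kappa_{\rm a}'$, so
$$\varepsilon_{\rm MD}+\varepsilon_{\rm FA}+\varepsilon_{\rm AUE}\le3\tilde p+p(1,0)+p(0,1)+p(1,1).$$
Choosing $\rho=\rho_1=1$ and $\lambda=1/2$ in the exponent gives
$$p(t,\hat t)\le M^{\min(t,\hat t)}\big(1+(t+\hat t)P'/4\big)^{-n/2}.$$
For fixed $M$ and $n\to\infty$, we have $\tilde p\to0$, and these three bounds have limiting sum $2e^{-(M-1)/8}+Me^{-(M-1)/4}$. So for large $M$, and then large $n$, the theorem promises a total error of at most $3e^{-M/8}$. By averaging over any time-sharing, some deterministic codebook would achieve this.

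**No codebook achieves it.** Let $e_0$ and $e_j$ be the error probabilities given silence and given message $j$. We would have $e_0+\frac1M\sum_{j\ge1}e_j\le6e^{-M/8}$. Keep $M/2$ codewords with $e_j\le12e^{-M/8}$.

Let $Q$ denote the Gaussian tail function. Two hypotheses whose means are at distance $d$ have error probabilities summing to at least $2Q(d/2)$. Hence, as $M\to\infty$, the retained codewords and the origin have pairwise squared distances at least $(1-o(1))M$. Since $\|c_j\|^2\le M$, the directions $u_j=c_j/\|c_j\|$ satisfy $u_i^\top u_j\le\frac12+o(1)$ for $i\ne j$.

Given silence and noise $z$, each event $B_j=\{u_j^\top z>\sqrt M/2\}$ causes a false alarm. For $i\neq j$,
$$\mathbb P(B_i\cap B_j)\le\mathbb P\big((u_i+u_j)^\top z>\sqrt M\big)\le e^{-M/6+o(M)}.$$
Bonferroni's inequality gives, for a constant $c_0>0$ and large $M$,
$$e_0\ge\tfrac M2\,Q(\sqrt M/2)-M^2e^{-M/6+o(M)}\ge c_0\sqrt M\,e^{-M/8}.$$
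This contradicts $e_0\le6e^{-M/8}$. ∎

The union bound in [1, Sec. 5.3] does not count the choices of the $(\hat t-t)^+$ surplus false alarms. For $(t,\hat t)=(0,1)$ it counts one candidate, whereas here there are $M$.
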